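\documentclass{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\dx}{\,dx}
\newcommand{\dk}{\,dk}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\NLS}{\mathrm{NLS}}
\newcommand{\wn}[1]{\|#1\|_{\mathrm w}}
\newcommand{\jk}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
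\newtheorem{them}{Theorem}[section]
\newtheorem{lemma}[them]{Lemma}
\newtheorem{props}[them]{Proposition}
\newtheorem{assumption}[them]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[them]{Remark}

\title{A short proof of the existence and stability of solitary gravity-capillary interfacial waves with infinite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breit and Wahl\'en constructed solitary gravity-capillary waves on a two-layer fluid of infinite depth as minimisers of the energy at small fixed momentum, and showed that the set of minimisers is conditionally stable. We give a short, self-contained proof of their theorem. The penalisation argument is replaced by the linear heat flow. Strict sub-additivity follows from multiplying the carrier wave by $s$ and the rest of the profile by $s^2$, with no use of the Euler--Lagrange equation. The nonlocal part of the energy is controlled by one pointwise bound on the Fourier symbols of its Taylor coefficients. The same estimates identify the nonlinear Schr\"odinger limit of the waves.
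\end{abstract}

\section{Introduction}

\subsection{The model}

In dimensionless variables, a perfect fluid of density $1$ fills the region $y<\ul\eta(x,t)$, and a second one of density $\rho\in(0,1)$ fills $\ul\eta(x,t)<y<1+\ol\eta(x,t)$. Their velocity potentials $\ul\phi$, $\ol\phi$ are harmonic, with $\nabla\ul\phi\to0$ as $y\to-\infty$. On the interface they satisfy
\begin{gather*}
\ul\eta_t=\ul\phi_y-\ul\eta_x\ul\phi_x=\ol\phi_y-\ul\eta_x\ol\phi_x,\\
\ul\phi_t+\tfrac12|\nabla\ul\phi|^2+\ul\eta-\rho\big(\ol\phi_t+\tfrac12|\nabla\ol\phi|^2+\ul\eta\big)
=\ul\beta\big(\ul\eta_x(1+\ul\eta_x^2)^{-1/2}\big)_x,
\end{gather*}
and on the upper surface
\[
\ol\eta_t=\ol\phi_y-\ol\eta_x\ol\phi_x,\qquad
\ol\phi_t+\tfrac12|\nabla\ol\phi|^2+\ol\eta=\ol\beta\big(\ol\eta_x(1+\ol\eta_x^2)^{-1/2}\big)_x .
\]
Here $\ul\beta,\ol\beta>0$ measure interfacial and surface tension. The canonical variables \cite{BB} are $\bs\eta=(\ul\eta,\ol\eta)$ and
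\begin{equation}\label{xi}
\bs\xi=(\ul\xi,\ol\xi)=\big((\ul\phi-\rho\ol\phi)|_{y=\ul\eta},\ \rho\ol\phi|_{y=1+\ol\eta}\big).
\end{equation}
As in \cite{BW}, $\bs\xi$ is taken modulo constants and lies in the Hilbert space $\tilde X$ with norm
\[
\|\bs\xi\|_{\tilde X}^2=\int_\R\Big(k^2\jk k^{-1}|\hat{\bs\xi}|^2+|k|\,|\hat{\ul\xi}+\hat{\ol\xi}|^2\Big)\dk,\qquad \jk k=(1+k^2)^{1/2}.
\]
The flow conserves the energy and the momentum,
\[
\EE(\bs\eta,\bs\xi)=\TT(\bs\eta,\bs\xi)+\KK(\bs\eta),\qquad \II(\bs\eta,\bs\xi)=\int_\R\bs\eta_x\cdot\bs\xi\dx,
\]
where
\[
\KK(\bs\eta)=\int_\R\Big\{\tfrac{1-\rho}2\ul\eta^2+\tfrac\rho2\ol\eta^2+\ul\beta\Big(\sqrt{1+\ul\eta_x^2}-1\Big)+\rho\ol\beta\Big(\sqrt{1+\ol\eta_x^2}-1\Big)\Big\}\dx .
\]
The kinetic energy $\TT(\bs\eta,\bs\xi)$ is the least value of $\frac12\iint|\nabla\ul\phi|^2+\frac\rho2\iint|\nabla\ol\phi|^2$ among potentials satisfying \eqref{xi}. The minimising potentials are harmonic and have equal normal derivatives on the interface, so $\TT$ is the quantity written $\frac12\int\bs\xi\,G(\bs\eta)\bs\xi\dx$ in \cite{BW}. Solitary waves, which depend on $x+\nu t$ and decay at infinity, are the critical points of $\EE$ at fixed $\II$, and their speed $\nu$ is the Lagrange multiplier.

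\subsection{Heuristics}\label{heur}

The linear dispersion relation is $\det(P(k)-\nu^2F(k))=0$, where
\begin{gather*}
P(k)=\begin{pmatrix}1-\rho+\ul\beta k^2&0\\0&\rho(1+\ol\beta k^2)\end{pmatrix},\qquad
F(k)=\begin{pmatrix}|k|&0\\0&0\end{pmatrix}+\rho\ol F(k),\\
\ol F(k)=\frac{k}{\sinh k}\begin{pmatrix}\cosh k&-1\\-1&\cosh k\end{pmatrix}.
\end{gather*}
Its smaller root $\nu^2=\lambda_-(k)$ is the minimum over $\bs w$ of $P\bs w\cdot\bs w/F\bs w\cdot\bs w$. This function is even, positive and continuous, and tends to infinity with $|k|$. We have $\lambda_-(0)=1-\rho$, while the choice $\bs w=(\rho,\rho-1)$ gives $\lambda_-(k)\le(1-\rho)(1-\rho|k|)+O(k^2)$. Hence $\lambda_-$ takes its least value $\nu_0^2$ at some $k_0>0$. Since $P$ is diagonal and $F$ is not, $\lambda_-(k)$ is a simple, smooth eigenvalue for $k>0$, with a smooth eigenvector $\bs v(k)$ whose first component is $1$. We write $\bs v_0=\bs v(k_0)=(1,-a)$.

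\begin{assumption}\label{A1}
$\lambda_-(k)>\lambda_-(k_0)$ for $k\ne\pm k_0$, and $\lambda_-''(k_0)>0$.
\end{assumption}

Under this assumption the matrix $g=P-\nu_0^2F$ satisfies
\begin{equation}\label{g}
g(k)\bs w\cdot\bs w\ge\Big(1-\frac{\nu_0^2}{\lambda_-(k)}\Big)P(k)\bs w\cdot\bs w\ge c(|k|-k_0)^2|\bs w|^2,\qquad k\in\R .
\end{equation}

Small wave packets $\bs\eta\approx\re(\mu\phi(\mu x)e^{ik_0x})\bs v_0$ are expected to be governed by the nonlinear Schr\"odinger energy
\[
\EE_\NLS(\phi)=\int_\R\Big(\tfrac18A_2|\phi'|^2+\tfrac38\Lambda|\phi|^4\Big)\dx,\qquad \Lambda=\tfrac12A_3+A_4 .
\]
To write down the coefficients we use vectors in $\R^3$, whose entries refer to the lower side of the interface, its upper side, and the surface. Products and powers of such vectors are taken entrywise. Put
\begin{gather*}
\iota(w_1,w_2)=(w_1,w_1,w_2),\qquad \sigma=(1,-1,1),\qquad \omega=(1,\rho,\rho),\qquad (z,z')=\textstyle\sum_j\omega_jz_jz_j',\\
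\Gamma(k)=\operatorname{diag}(|k|,\ol F(k)),\qquad z_0=\iota\bs v_0,\qquad d=\Gamma(k_0)z_0,\qquad p=\sigma z_0d,\\
\bs b_j=\nu_0^2\,\iota^{\mathrm T}\omega\big[\tfrac12\sigma\big(d^2-(j+1)k_0^2z_0^2\big)+\Gamma(jk_0)p\big],\qquad j=0,2 .
\end{gather*}
Then
\begin{align*}
A_2&=\lambda_-''(k_0)\,F(k_0)\bs v_0\cdot\bs v_0>0,\\
A_3&=-\tfrac13g(2k_0)^{-1}\bs b_2\cdot\bs b_2-\tfrac23g(0)^{-1}\bs b_0\cdot\bs b_0,\\
A_4&=-\tfrac18(\ul\beta+\rho\ol\beta a^4)k_0^4+\nu_0^2\big[\tfrac12k_0^2(z_0^3,d)-\tfrac16\big(p,(2\Gamma(0)+\Gamma(2k_0))p\big)\big].
\end{align*}

\begin{assumption}\label{A2}
$\Lambda=\frac12A_3+A_4<0$.
\end{assumption}

Both assumptions are in force from now on. Let $\alpha=2(\nu_0F(k_0)\bs v_0\cdot\bs v_0)^{-1}$, and let $I_\NLS$ be the infimum of $\EE_\NLS$ over $\{\phi\in H^1(\R;\mathbb C):\|\phi\|_{L^2}^2=2\alpha\}$. It is finite by the Gagliardo--Nirenberg inequality. It is negative, as one sees by inserting $\lambda^{1/2}\phi(\lambda x)$ with $\lambda$ small.

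\begin{remark}\label{rem}
These are the two assumptions of \cite{BW}. The constants $A_3$ and $A_4$ are the ones defined there, with $\bs b_2=\bs A_3^1$ and $\bs b_0=\bs A_3^2$, once two misprints are corrected. In $\bs A_3^1$ the sum $\ol F_{21}+\ol F_{22}$ should be $\ol F_{21}-a\ol F_{22}$. The last term of $\ol A{}_4^2$ should have a plus sign, as it does in the appendix of \cite{BW}.

In place of our $A_2$, that paper has $g''(k_0)\bs v_0\cdot\bs v_0$, which equals $A_2+2g(k_0)\bs v'(k_0)\cdot\bs v'(k_0)$. The smaller value is the correct one, because a wave packet can follow the eigenvector $\bs v(k)$ (Lemma \ref{test}). The difference has no effect on the existence and stability theorems and changes only the constants in the limiting wave.
\end{remark}

\subsection{Main results}

We prove the main theorem of Breit and Wahl\'en \cite[Theorem 3.4]{BW}. For small $\mu>0$, the energy has a minimiser subject to $\II=2\mu$ and $\|\bs\eta\|_{H^2}<M$, and minimising sequences are compact up to translation (Theorem \ref{main}). Conditional energetic stability follows (Theorem \ref{stab}). Our statements are slightly stronger than the original ones: $M$ need not be small, and sequences may approach the boundary of the ball. We also prove convergence to the nonlinear Schr\"odinger soliton (Theorem \ref{conv}), which is stated without proof in \cite{BW}.

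The method of \cite{BW} originates with Buffoni \cite{B04,B05}, and was developed by Groves and Wahl\'en \cite{GW10,GW11,GW15} and in \cite{BGSW,GHW}. One eliminates $\bs\xi$ and minimises $\JJ_\mu=\KK+\mu^2/\LL$, where $\LL$ is a nonlocal functional of $\bs\eta$. Penalisation and an iterated use of concentration-compactness produce a minimising sequence of approximate critical points. A bootstrap argument on the Euler--Lagrange equation in weighted norms then gives strict sub-additivity. For a single fluid, Groves \cite{G21} has a simpler existence proof, based on the implicit function theorem. It does not show that the waves minimise the energy, and so does not give their stability.

We keep the functional $\JJ_\mu$, the form of the test function, the splitting of $\bs\eta$ into a part $\bs\eta_1$ with wavenumbers near $\pm k_0$ and a remainder $\bs\eta_2$, and the passage through sub-homogeneity. The rest is replaced by three observations.
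\begin{itemize}
\item[1.] The Taylor coefficients of $\KK$ and $\LL$ have Fourier symbols bounded by $C^n\prod_j\jk{k_j}$. This gives the multilinear estimates and also the splitting of the functionals along weakly convergent sequences. No boundary regularity theory is needed.
\item[2.] The heat flow $e^{t\partial_x^2}$ lowers $\JJ_\mu$ until $\|\bs\eta\|_{H^2}^2\le C\mu$. This takes the place of penalisation.
\item[3.] Along the curve $s\bs\eta_1+s^2\bs\eta_2$, the functional $\KK-\nu_0^2\LL$ equals $s^2\QQ+s^4\RR$ up to a small error, with $\QQ\ge0$. If it is negative at $s=1$, then $\RR<0$, and sub-homogeneity follows.
\end{itemize}

Several of the tools are borrowed. Expansion in a flattened domain is used by Nicholls and Reitich \cite{NR}, and the formulas for $\LL_3$ and $\LL_4$ are versions of those of Craig and Sulem \cite{CS}. Marstrander \cite{Ma} studies solitary waves for model equations with multilinear symbols. The idea that $\bs\eta_2$ is quadratic in $\bs\eta_1$ underlies \cite{BGW,G21,GW15}. Our compactness argument follows the pattern of Lions \cite{L} and Brezis and Lieb \cite{BL}, and the deduction of stability is that of Cazenave and Lions \cite{CL}. Theorems \ref{main} and \ref{stab} are proved from textbook facts alone.

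\section{The functional-analytic setting}

We write $\|\cdot\|_r$ for the norm of $H^r=H^r(\R)^2$, and use the Wiener norm
\[
\wn{\bs\eta}=\int_\R\jk k|\hat{\bs\eta}|\dk\lesssim\|\bs\eta\|_{7/4}.
\]
The \emph{spectrum} of a function is the support of its Fourier transform. The dot product of complex vectors is Hermitian. The constants $c,C>0$, and those implied by $\lesssim$ and $O(\cdot)$, are independent of $\mu$ and $M$.

\subsection{Definition of operators}

Let $\Sigma=\{y<0\}\cup\{0<y<1\}$, and let $\varrho$ equal $1$ in the lower layer and $\rho$ in the upper one. Let $\mathbb H=L^2(\Sigma,\varrho\dx\,dy)^2$, with inner product $\jk{\cdot,\cdot}$, and write $V^\perp=(-V_2,V_1)$. Denote by $\mathbb V_0$ the closure of $\nabla C_0^\infty(\Sigma)$ in $\mathbb H$, and by $\Pi$ the orthogonal projection onto it. The fields which are gradients in each layer form the space
\[
\mathbb V=\{V\in\mathbb H: V^\perp\text{ is orthogonal to }\mathbb V_0\}.
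\]

The harmonic extension $f=f_{\bs\eta}$ of $\bs\eta$ to $\Sigma$ is given by
\[
\hat f=e^{|k|y}\hat{\ul\eta}\quad(y<0),\qquad
\hat f=\frac{\sinh(k(1-y))\hat{\ul\eta}+\sinh(ky)\hat{\ol\eta}}{\sinh k}\quad(0<y<1).
\]
Its gradient is orthogonal to $\mathbb V_0$, and $\|\nabla f\|_{\mathbb H}^2=\int F\hat{\bs\eta}\cdot\hat{\bs\eta}\dk$. Moreover,
\begin{equation}\label{e}
\widehat{\nabla f}(k,y)=E(k,y)\hat{\bs\eta}(k),\qquad \|E(k,\cdot)\|_{L^\infty}+\|E(k,\cdot)\|_{L^2}\lesssim\jk k ,
\end{equation}
so that $\|\nabla f\|_\infty\lesssim\wn{\bs\eta}$.

For $V\in\mathbb V$ with potentials $\ul\phi,\ol\phi$, let $\Tr V$ be the pair \eqref{xi} evaluated on the lines $y=0$ and $y=1$. Green's formula reads
\begin{equation}\label{green}
\int_\R\bs h_x\cdot\Tr V\dx=\jk{V,(\nabla f_{\bs h})^\perp},\qquad\bs h\in H^1 .
\end{equation}

\begin{lemma}\label{trace}
The map $\Tr:\mathbb V\to\tilde X$ is bounded and has a bounded right inverse.
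\end{lemma}

\begin{proof}
The form $F(k)\bs w\cdot\bs w$ is comparable to $|k||\bs w|^2+|w_1-w_2|^2$. Diagonalising the latter in the basis $(1,\pm1)$ shows that $\int k^2F^{-1}\hat{\bs\xi}\cdot\hat{\bs\xi}\dk$ is comparable to $\|\bs\xi\|_{\tilde X}^2$. By \eqref{green} and duality, this integral is at most $\|V\|_{\mathbb H}^2$ when $\bs\xi=\Tr V$. Conversely, given $\bs\xi$, put $\hat{\bs h}=-ikF^{-1}\hat{\bs\xi}$ and define $\nabla f_{\bs h}$ by \eqref{e}. Then $V=(\nabla f_{\bs h})^\perp\in\mathbb V$ has trace $\bs\xi$, and $\|V\|^2_{\mathbb H}$ equals the integral.
\end{proof}

We work in the open set
\[
\OO=\{\bs\eta\in H^2:\wn{\bs\eta}<\delta\},
\]
where $\delta$ is a small constant depending only on $\rho,\ul\beta,\ol\beta$. For $\bs\eta\in\OO$, the map $(x,y)\mapsto(x,y+f)$ is bi-Lipschitz from the layers of $\Sigma$ onto the fluid layers. Changing variables gives
\[
\TT(\bs\eta,\bs\xi)=\min_{V\in\mathbb V,\ \Tr V=\bs\xi}\tfrac12\jk{\sA V,V},\qquad
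\sA=1+\sB=\begin{pmatrix}1+f_y&-f_x\\-f_x&\dfrac{1+f_x^2}{1+f_y}\end{pmatrix}.
\]
Here $\|\sB\|_\infty\lesssim\|\nabla f\|_\infty$, and we take $\delta$ so small that $\|\sB\|_\infty\le\frac12$. By Lemma \ref{trace} and \eqref{green}, $\EE$ and $\II$ are continuous on $\OO\times\tilde X$ in the norm of $H^{7/4}\times\tilde X$.

Define
\begin{equation}\label{L}
\LL(\bs\eta)=\min_{W\in\mathbb V_0}\tfrac12\jk{\sA(\nabla f+W),\nabla f+W},\qquad
\JJ_\mu(\bs\eta)=\KK(\bs\eta)+\frac{\mu^2}{\LL(\bs\eta)} .
\end{equation}
Let $\nabla\psi=\nabla f+W$ be the minimising field, so that $\Pi\sA\nabla\psi=0$; thus $\psi$ is a stream function. With $q=|\nabla f|^2/(1+f_y)$ and $\bs e_2=(0,1)$, direct calculation gives $\sA\nabla f=\nabla f-q\bs e_2$ and $\sA\nabla f\cdot\nabla f=q$. Therefore
\begin{equation}\label{neumann}
W=(1+\Pi\sB)^{-1}\Pi(q\bs e_2),\qquad
\LL(\bs\eta)=\frac12\iint_\Sigma\varrho q-\frac12\sum_{m\ge0}\jk{(-\Pi\sB)^m\Pi(q\bs e_2),q\bs e_2}.
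\end{equation}

\begin{props}\label{red}
Let $\bs\eta\in\OO\setminus\{0\}$ and $V_{\bs\eta}=(\mu/\LL(\bs\eta))(\sA\nabla\psi)^\perp$. Then $V_{\bs\eta}\in\mathbb V$ and $\II(\bs\eta,\Tr V_{\bs\eta})=2\mu$. Every $V\in\mathbb V$ with $\II(\bs\eta,\Tr V)=2\mu$ satisfies
\[
\KK(\bs\eta)+\tfrac12\jk{\sA V,V}=\JJ_\mu(\bs\eta)+\tfrac12\jk{\sA(V-V_{\bs\eta}),V-V_{\bs\eta}}.
\]
In particular, $\JJ_\mu(\bs\eta)$ is the minimum of $\EE(\bs\eta,\cdot)$ subject to $\II=2\mu$.
\end{props}

\begin{proof}
The field $Y=(\sA\nabla\psi)^\perp$ lies in $\mathbb V$ because $\Pi\sA\nabla\psi=0$. As $\sA$ is symmetric with determinant $1$, we have $\sA Y=(\nabla\psi)^\perp$, and so $\jk{\sA Y,Y}=2\LL(\bs\eta)$. Since $\jk{V,W^\perp}=0$ for $V\in\mathbb V$, formula \eqref{green} gives $\II(\bs\eta,\Tr V)=\jk{V,(\nabla\psi)^\perp}=\jk{\sA V,Y}$. The claims follow on taking $V=V_{\bs\eta}$ and on expanding the square.
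\end{proof}

\subsection{Analyticity}

We use the same letter for a symmetric multilinear form and for its restriction to the diagonal.

\begin{lemma}\label{symb}
Let $\Phi$ be $\KK$ or $\LL$. Then $\Phi=\sum_{n\ge2}\Phi_n$ on $\OO$, where the $\Phi_n$ are symmetric forms
\begin{equation}\label{symbol}
\Phi_n(\bs h_1,\dots,\bs h_n)=\int_{k_1+\dots+k_n=0}m_n(k_1,\dots,k_n)[\hat{\bs h}_1(k_1),\dots,\hat{\bs h}_n(k_n)],\qquad |m_n|\le C^n\prod_{j=1}^n\jk{k_j}.
\end{equation}
Consequently
\begin{equation}\label{multi}
|\Phi_n(\bs h_1,\dots,\bs h_n)|\le C^n\|\bs h_1\|_1\|\bs h_2\|_1\prod_{j\ge3}\wn{\bs h_j},
\end{equation}
and $\Phi$ is a smooth function on $\OO\subset H^2$ whose series may be differentiated term by term.
\end{lemma}

\begin{proof}
For $\KK$, use the binomial series. For $\LL$, expand $q$ and $\sB$ in \eqref{neumann} in powers of $\nabla f$. The part of degree $n$ is a sum of at most $C^n$ terms of the following kind. One starts from a component of $\nabla f$, multiplies it by $n-2$ further components, applying entries of $\Pi$ between some of the multiplications, and takes the inner product with a final component.

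The projection $\Pi$ commutes with translations in $x$. It therefore acts at each wavenumber $k$ as an operator $\Pi(k)$ of norm at most $1$ on $L^2(\varrho\,dy)^2$. Thus each term has the form \eqref{symbol}. Its symbol is bounded by using \eqref{e} in $L^2$ for the first and last factors and in $L^\infty$ for the others. Symmetrisation preserves the bound. Young's convolution inequality gives \eqref{multi}, and the remaining assertions follow when $\delta$ is small.
\end{proof}

\begin{lemma}\label{split}
Suppose that $\bs r_n\rightharpoonup0$ in $H^2$, and that $\|\bs\eta\|_2$ and $\sup_n\|\bs r_n\|_2$ are sufficiently small. Then $\Phi(\bs\eta+\bs r_n)-\Phi(\bs\eta)-\Phi(\bs r_n)\to0$ for $\Phi=\KK$ and $\Phi=\LL$.
\end{lemma}

\begin{proof}
By \eqref{multi} and dominated convergence, it suffices to treat a single mixed term $\Phi_l(\bs\eta,\bs h_2,\dots,\bs h_l)$, where each $\bs h_j$ is $\bs\eta$ or $\bs r_n$ and at least one is $\bs r_n$. This term is the integral over $\R^{l-1}$ of the tensor product $\bigotimes_{j\ge2}\jk{k_j}^2\hat{\bs h}_j(k_j)$ against a kernel which does not depend on $n$ and is bounded by
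\[
C^l\jk{k_1}|\hat{\bs\eta}(k_1)|\prod_{j\ge2}\jk{k_j}^{-1},\qquad k_1=-(k_2+\dots+k_l).
\]
The kernel lies in $L^2(\R^{l-1})$, and the tensor product tends weakly to zero in that space.
\end{proof}

\subsection{Variational functionals}

The quadratic parts are $\KK_2=\frac12\int P\hat{\bs\eta}\cdot\hat{\bs\eta}\dk$ and $\LL_2=\frac12\int F\hat{\bs\eta}\cdot\hat{\bs\eta}\dk$. On $\OO$, the functional $\KK$ is comparable to $\|\bs\eta\|_1^2$, and \eqref{L} gives $|\LL-\LL_2|\le\|\sB\|_\infty\LL_2$. Set
\[
\HH=\KK-\nu_0^2\LL=\QQ+\NN,\qquad\QQ(\bs\eta)=\frac12\int_\R g\hat{\bs\eta}\cdot\hat{\bs\eta}\dk\ge0,\qquad\NN=\sum_{n\ge3}\NN_n,
\]
where $\NN_n=\KK_n-\nu_0^2\LL_n$. Then
\begin{gather}
\JJ_\mu-2\nu_0\mu=\HH+\frac{(\mu-\nu_0\LL)^2}{\LL},\label{JH}\\
|\NN(\bs\eta)|\lesssim\|\nabla f\|_\infty\|\bs\eta\|_1^2 .\label{Ninf}
\end{gather}

\begin{lemma}\label{carlson}
$\wn{\bs\eta}^4\lesssim\QQ(\bs\eta)\|\bs\eta\|_2^2$ for every $\bs\eta\in H^2$.
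\end{lemma}

\begin{proof}
We follow Hardy's proof of Carlson's inequality. For $0<\tau\lesssim1$, the Cauchy--Schwarz inequality and \eqref{g} give
\[
\wn{\bs\eta}^2\lesssim\big(\QQ(\bs\eta)+\tau^2\|\bs\eta\|_2^2\big)\int_\R\frac{\jk k^2\dk}{(|k|-k_0)^2+\tau^2\jk k^4}\lesssim\tau^{-1}\QQ(\bs\eta)+\tau\|\bs\eta\|_2^2 .
\]
Take $\tau=\QQ(\bs\eta)^{1/2}/\|\bs\eta\|_2$.
\end{proof}

Fix $\delta_0\in(0,k_0/3)$ and let $S=\{k:||k|-k_0|\le\delta_0\}$. We write $\bs\eta=\bs\eta_1+\bs\eta_2$, where $\hat{\bs\eta}_1=\chi_S\hat{\bs\eta}$. The quadratic functionals split accordingly, and $\|\bs\eta_2\|_1^2\lesssim\QQ(\bs\eta)$ by \eqref{g}. No three points of $S$ have sum zero, so
\begin{equation}\label{nores}
\NN_3(\bs\eta_1)=0 .
\end{equation}
Define
\[
\RR(\bs\eta_1,\bs\eta_2)=\QQ(\bs\eta_2)+3\NN_3(\bs\eta_1,\bs\eta_1,\bs\eta_2)+\NN_4(\bs\eta_1).
\]

\begin{lemma}\label{scale}
Suppose that $\varepsilon$ is small and
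\begin{equation}\label{sizes}
\|\bs\eta_1\|_1\lesssim\varepsilon^{1/2},\qquad\|\bs\eta_2\|_1\lesssim\varepsilon^{3/2},\qquad\wn{\bs\eta}\lesssim\varepsilon .
\end{equation}
Then $\RR(\bs\eta_1,\bs\eta_2)=O(\varepsilon^3)$, and $\bs\eta^s=s\bs\eta_1+s^2\bs\eta_2$ satisfies
\[
\HH(\bs\eta^s)=s^2\QQ(\bs\eta_1)+s^4\RR(\bs\eta_1,\bs\eta_2)+O(\varepsilon^4),\qquad
\LL(\bs\eta^s)=s^2\LL_2(\bs\eta_1)+O(\varepsilon^2),
\]
where the errors are measured in $C^1[1,2]$ as functions of $s$.
\end{lemma}

\begin{proof}
Expand by multilinearity. A term of degree $n$ with $b$ factors $\bs\eta_2$ carries the power $s^{n+b}$. We place as many factors $\bs\eta_2$ as possible in the first two slots of \eqref{multi}, and find that the term is $O(C^n\varepsilon^{n-1+\min(b,2)})$. For $n\ge3$ the exponent is at least $4$ unless $(n,b)$ is $(3,0)$, $(3,1)$ or $(4,0)$. The first of these terms vanishes by \eqref{nores}, and the other two belong to $\RR$. The formula for $\LL$ follows from the same bound.
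\end{proof}

\section{Existence and stability}

Let $I_\mu$ be the infimum of $\JJ_\mu$ over $\OO\setminus\{0\}$, and let $C_\mu$ be the set of minimisers. Throughout, $0<\mu<\mu_0$ with $\mu_0$ sufficiently small.

\begin{them}\label{key}
The set $C_\mu$ is non-empty, and its elements satisfy $\|\bs\eta\|_2^2\lesssim\mu$. Every minimising sequence for $\JJ_\mu$ over $\OO\setminus\{0\}$ has a subsequence which, after translations, converges in $L^2$ to an element of $C_\mu$.
\end{them}

The proof has three ingredients. The first is the upper bound
\begin{equation}\label{upper}
I_\mu<2\nu_0\mu-c_1\mu^3,\qquad c_1=-\tfrac12I_\NLS>0,
\end{equation}
obtained from a test function in Lemma \ref{test}. The second is a way of improving a minimising sequence.

\begin{them}\label{heat}
There is a constant $C_1$ with the following property. For each $\bs\eta\in\OO\setminus\{0\}$ with $\JJ_\mu(\bs\eta)<2\nu_0\mu$ there exists $\tilde{\bs\eta}\in\OO\setminus\{0\}$ such that
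\[
\|\tilde{\bs\eta}\|_2^2\le C_1\mu,\qquad\JJ_\mu(\tilde{\bs\eta})+c\mu^{1/2}\|\tilde{\bs\eta}-\bs\eta\|_0\le\JJ_\mu(\bs\eta).
\]
\end{them}

\begin{proof}
The function $\bs h(t)=e^{t\partial_x^2}\bs\eta$ remains in $\OO\setminus\{0\}$. It is continuous in $H^2$ for $t\ge0$ and smooth for $t>0$. As long as $\JJ_\mu(\bs h)<2\nu_0\mu$, we have $\|\bs h\|_1^2\lesssim\mu$ and $\nu:=\mu/\LL(\bs h)<2\nu_0$. Since the wavenumbers in \eqref{symbol} sum to zero,
\[
\frac d{dt}\Phi_n(\bs h)=n\Phi_n(\bs h_{xx},\bs h,\dots,\bs h)=-n(n-1)\Phi_n(\bs h_x,\bs h_x,\bs h,\dots,\bs h).
\]
Using \eqref{multi} for $n\ge3$, we obtain
\[
\frac d{dt}\JJ_\mu(\bs h)\le-2\KK_2(\bs h_x)+2\nu^2\LL_2(\bs h_x)+C\delta\|\bs h\|_2^2 .
\]
Now $\KK_2(\bs h_x)\gtrsim\|\bs h\|_2^2-\|\bs h\|_1^2$ and $\LL_2(\bs h_x)\lesssim\|\bs h\|_1\|\bs h\|_2$. For small $\delta$ the right-hand side is therefore at most $-2c\|\bs h\|_2^2+C\mu$. With $C_1=C/c$ it follows that
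\[
\frac d{dt}\JJ_\mu(\bs h)\le-c\|\bs h\|_2^2\le-c(C_1\mu)^{1/2}\|\bs h_t\|_0\qquad\text{while }\|\bs h\|_2^2>C_1\mu .
\]
During this time $\JJ_\mu(\bs h)$ stays below $2\nu_0\mu$ and falls at a rate of at least $cC_1\mu$. Since $\JJ_\mu>0$, there is a first time $t_0\ge0$ at which $\|\bs h\|_2^2\le C_1\mu$. Take $\tilde{\bs\eta}=\bs h(t_0)$ and integrate over $(0,t_0)$.
\end{proof}

We call $\bs\eta\ne0$ a \emph{near minimiser} if
\[
\|\bs\eta\|_2^2\le C_1\mu,\qquad\JJ_\mu(\bs\eta)<2\nu_0\mu-c_1\mu^3 .
\]
By \eqref{upper} and Theorem \ref{heat}, $I_\mu$ is the infimum of $\JJ_\mu$ over the near minimisers, and every minimiser is a near minimiser. In view of \eqref{JH}, near minimisers satisfy
\begin{equation}\label{near}
\HH(\bs\eta)<-c_1\mu^3,\qquad\frac\mu{2\nu_0}<\LL(\bs\eta)\lesssim\mu .
\end{equation}
The third ingredient is proved at the end of this section.

\begin{them}\label{sub}
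The function $\mu\mapsto I_\mu/\mu$ is strictly decreasing on $(0,\mu_0)$. Hence $I_\mu<I_{\theta\mu}+I_{(1-\theta)\mu}$ for $0<\theta<1$.
\end{them}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\{\bs\eta_n\}$ be a minimising sequence. Theorem \ref{heat} gives $\|\tilde{\bs\eta}_n-\bs\eta_n\|_0\to0$, so we may assume that the $\bs\eta_n$ are near minimisers. We pass to subsequences without comment.

By \eqref{near} and \eqref{Ninf}, their harmonic extensions satisfy $\|\nabla f_n\|_\infty\gtrsim\mu^2$. After translations, $|\nabla f_n(0,y_n)|\gtrsim\mu^2$, where the $y_n$ lie in one layer and converge in $[-\infty,1]$. We may also assume that $\bs\eta_n\rightharpoonup\bs\eta$ in $H^2$. By \eqref{e} and dominated convergence, $\jk k^{-2}E(k,y_n)$ converges in $L^2(\R)$. If $\bs\eta$ were zero, we would thus have
\[
\nabla f_n(0,y_n)=(2\pi)^{-1/2}\int_\R E(k,y_n)\hat{\bs\eta}_n\dk\to0 .
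\]
Hence $\bs\eta\ne0$.

Put $\bs r_n=\bs\eta_n-\bs\eta$, and assume that $\LL(\bs\eta_n)\to\ell$. Lemma \ref{split} shows that $\LL(\bs\eta)=\theta\ell$ and $\LL(\bs r_n)\to(1-\theta)\ell$ for some $\theta\in(0,1]$, and that
\[
I_\mu=\KK(\bs\eta)+\lim\KK(\bs r_n)+\mu^2/\ell .
\]
If $\theta<1$, the right-hand side equals $\JJ_{\theta\mu}(\bs\eta)+\lim\JJ_{(1-\theta)\mu}(\bs r_n)$. This is at least $I_{\theta\mu}+I_{(1-\theta)\mu}$, contrary to Theorem \ref{sub}. So $\theta=1$ and $I_\mu=\JJ_\mu(\bs\eta)+\lim\KK(\bs r_n)$. It follows that $\bs\eta\in C_\mu$ and $\|\bs r_n\|_1\to0$.
\end{proof}

We now return to $\EE$ and $\II$. Fix any $M>0$, and let
\[
U=\{\bs\eta\in H^2:\|\bs\eta\|_2<M,\ \inf(1+\ol\eta-\ul\eta)>0\},\qquad
S_\mu=\{(\bs\eta,\bs\xi)\in U\times\tilde X:\II(\bs\eta,\bs\xi)=2\mu\}.
\]
For small $M$, the set $U$ is the ball used in \cite{BW}. In the next three theorems $\mu_0$ may depend on $M$.

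\begin{them}\label{main}
Under Assumptions \ref{A1} and \ref{A2} there exists $\mu_0>0$ such that the following statements hold for $0<\mu<\mu_0$.
\begin{itemize}
\item[(i)] $\EE$ attains its infimum over $S_\mu$. The set of minimisers is $D_\mu=\{(\bs\eta,\Tr V_{\bs\eta}):\bs\eta\in C_\mu\}$.
\item[(ii)] For every minimising sequence $\{(\bs\eta_n,\bs\xi_n)\}\subset S_\mu$ there are $x_n\in\R$ such that a subsequence of $\{(\bs\eta_n,\bs\xi_n)(x_n+\cdot)\}$ converges to an element of $D_\mu$ in $H^r\times\tilde X$ for all $r\in[0,2)$.
\end{itemize}
\end{them}

\begin{proof}
Theorem \ref{key} gives $C_\mu\subset U$ for small $\mu$. Conversely, let $(\bs\eta,\bs\xi)\in S_\mu$ have energy below $2\nu_0\mu$. Then $\bs\eta\ne0$ and $\KK(\bs\eta)<2\nu_0\mu$. Since $\|\bs\eta_x\|_\infty\lesssim M$, it follows that $\|\bs\eta\|_1^2\le C(M)\mu$, and Lemma \ref{carlson} shows that $\bs\eta\in\OO$ for small $\mu$. Proposition \ref{red} and \eqref{upper} now give $\inf_{S_\mu}\EE=I_\mu$, together with (i).

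In (ii), let $V_n$ be the field which realises $\TT(\bs\eta_n,\bs\xi_n)$. By Proposition \ref{red}, $\{\bs\eta_n\}$ is a minimising sequence for $\JJ_\mu$ and $V_n-V_{\bs\eta_n}\to0$ in $\mathbb H$. After translations, a subsequence of $\{\bs\eta_n\}$ converges in $L^2$ to some $\bs\eta\in C_\mu$. Being bounded in $H^2$, it converges in $H^r$ for every $r<2$. Thus $\nabla f_n\to\nabla f$ in $L^2\cap L^\infty$, and \eqref{neumann} gives $V_{\bs\eta_n}\to V_{\bs\eta}$ in $\mathbb H$. By Lemma \ref{trace}, $\bs\xi_n=\Tr V_n\to\Tr V_{\bs\eta}$ in $\tilde X$.
\end{proof}

The minimisers are interior points of $U\times\tilde X$. They are therefore solitary waves, with speed $\nu=\mu/\LL(\bs\eta)$.

\begin{them}\label{stab}
Let $0<\mu<\mu_0$ and $r\in[0,2)$, and measure distances in $H^r\times\tilde X$. For each $\epsilon>0$ there exists $\epsilon'>0$ with the following property. If $\EE$ and $\II$ are constant along a path $(\bs\eta,\bs\xi):[0,T]\to U\times\tilde X$, and $\dist((\bs\eta,\bs\xi)(0),D_\mu)<\epsilon'$, then $\dist((\bs\eta,\bs\xi)(t),D_\mu)<\epsilon$ for all $t\in[0,T]$.
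\end{them}

\begin{proof}
Otherwise there are paths whose initial points approach $D_\mu$, and points $(\bs\eta_n,\bs\xi_n)$ on them at distance at least $\epsilon$ from $D_\mu$. By Theorem \ref{main}(ii), $D_\mu$ is compact modulo translations. Using the bound in $H^2$, we may thus assume that the translated initial points converge in $H^{7/4}\times\tilde X$ to an element of $D_\mu$. Continuity and conservation give $\EE(\bs\eta_n,\bs\xi_n)\to I_\mu$ and $\gamma_n:=2\mu/\II(\bs\eta_n,\bs\xi_n)\to1$. Since $\TT$ is quadratic in $\bs\xi$, the points $(\bs\eta_n,\gamma_n\bs\xi_n)$ form a minimising sequence in $S_\mu$. This contradicts Theorem \ref{main}(ii).
\end{proof}

The next theorem describes the waves. It is not used elsewhere, and its proof is given in the appendix. Put
\[
\phi_\NLS(x)=\alpha\Big(\frac{-3\Lambda}{A_2}\Big)^{1/2}\sech\Big(\frac{3\alpha\Lambda}{A_2}x\Big),\qquad\nu_\NLS=-\frac{9\alpha^2\Lambda^2}{8A_2}.
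\]

\begin{them}\label{conv}
For $\bs\eta\in C_\mu$, write the part of $\bs\eta_1$ with positive wavenumbers as $\frac12\mu\bs\phi(\mu x)e^{ik_0x}$. As $\mu\downarrow0$, uniformly over $C_\mu$,
\[
\inf_{\vartheta,x_0\in\R}\|\bs\phi-e^{i\vartheta}\phi_\NLS(\cdot+x_0)\bs v_0\|_1\to0,\qquad\nu=\nu_0+\alpha\nu_\NLS\mu^2+o(\mu^2).
\]
\end{them}

It remains to prove Theorem \ref{sub}.

\begin{lemma}\label{apriori}
Every near minimiser satisfies $\QQ(\bs\eta)\lesssim\mu^3$, and satisfies \eqref{sizes} with $\varepsilon=\mu$.
\end{lemma}

\begin{proof}
Write $Q=\QQ(\bs\eta)$. We know that $\|\bs\eta\|_1\lesssim\mu^{1/2}$ and $\|\bs\eta_2\|_1\lesssim Q^{1/2}$, and Lemma \ref{carlson} gives $\wn{\bs\eta}\lesssim(\mu Q)^{1/4}$. By \eqref{nores}, every non-zero term of $\NN_3(\bs\eta_1+\bs\eta_2)$ contains $\bs\eta_2$. Since $\HH(\bs\eta)<0$, estimate \eqref{multi} yields
\[
Q\le|\NN(\bs\eta)|\lesssim\|\bs\eta_2\|_1\|\bs\eta\|_1\wn{\bs\eta}+\|\bs\eta\|_1^2\wn{\bs\eta}^2\lesssim(\mu Q)^{3/4}+\mu^{3/2}Q^{1/2}.
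\]
Hence $Q\lesssim\mu^3$, and \eqref{sizes} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Let $\bs\eta$ be a near minimiser and $\bs\eta^s=s\bs\eta_1+s^2\bs\eta_2$. For $s\in[1,2]$ put
\[
h(s)=\frac{\HH(\bs\eta^s)}{s^2},\qquad l(s)=\frac{\LL(\bs\eta^s)}{s^2\LL(\bs\eta)} .
\]
Lemmas \ref{scale} and \ref{apriori} show that, in $C^1[1,2]$,
\[
h(s)=\QQ(\bs\eta_1)+s^2\RR(\bs\eta_1,\bs\eta_2)+O(\mu^4)=O(\mu^3),\qquad l(s)=1+O(\mu).
\]
Since $h(1)<-c_1\mu^3$ and $\QQ\ge0$, we have $\RR(\bs\eta_1,\bs\eta_2)\le-\frac12c_1\mu^3$. Therefore $(h/l)'\le-c\mu^3$ on $[1,2]$.

Let $t\in(1,2]$. As $l(1)=1$ and $4l(2)>2$, there exists $s\in(1,2)$ with $s^2l(s)=t$, that is, $\LL(\bs\eta^s)=t\LL(\bs\eta)$. This $s$ satisfies $s-1\gtrsim t-1$. Using $\KK=\HH+\nu_0^2\LL$, we find that
\[
\frac{\JJ_{t\mu}(\bs\eta^s)}t-\JJ_\mu(\bs\eta)=\frac{\HH(\bs\eta^s)}t-\HH(\bs\eta)=\frac{h(s)}{l(s)}-\frac{h(1)}{l(1)}\le-c(t-1)\mu^3 .
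\]
Taking the infimum over near minimisers gives $I_{t\mu}/t\le I_\mu-c(t-1)\mu^3$. Larger ratios $t$ are reached by iteration.
\end{proof}

\appendix
\section{Test function}

We use the notation of Section \ref{heur}, and let $\Gamma$ also denote the Fourier multiplier with symbol $\Gamma(k)$.

\begin{lemma}\label{L34}
If $\bs\eta$ has compact spectrum and $z=\iota\bs\eta$, then
\[
\LL_3(\bs\eta)=\frac12\int_\R\big(\sigma z,z_x^2-(\Gamma z)^2\big)\dx,\qquad
\LL_4(\bs\eta)=\frac12\int_\R\Big\{(z^2z_{xx},\Gamma z)+\big(\sigma z\Gamma z,\Gamma(\sigma z\Gamma z)\big)\Big\}\dx .
\]
\end{lemma}

\begin{proof}
Formula \eqref{neumann} gives
\[
\LL_3=-\tfrac12\iint\varrho|\nabla f|^2f_y,\qquad
\LL_4=\tfrac12\iint\varrho|\nabla f|^2f_y^2-\tfrac12\|\Pi(|\nabla f|^2\bs e_2)\|_{\mathbb H}^2 .
\]
On the three boundary components the outward normal is $\sigma\bs e_2$, and $f=z$, $f_y=\sigma\Gamma z$, $f_{yy}=-z_{xx}$. The formula for $\LL_3$ follows from the identity $|\nabla f|^2f_y=\operatorname{div}\big(f\,(2f_xf_y,\,f_y^2-f_x^2)\big)$.

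Next, $\Delta(ff_y)=\partial_y|\nabla f|^2$, so that $\Pi(|\nabla f|^2\bs e_2)=\Pi\nabla(ff_y)$. The field $(1-\Pi)\nabla(ff_y)$ is the gradient of the harmonic function with boundary values $\sigma z\Gamma z$. Hence
\[
\|\Pi\nabla(ff_y)\|_{\mathbb H}^2=\|\nabla(ff_y)\|_{\mathbb H}^2-\int_\R\big(\sigma z\Gamma z,\Gamma(\sigma z\Gamma z)\big)\dx .
\]
To finish, integrate the identity $|\nabla(ff_y)|^2-|\nabla f|^2f_y^2=\operatorname{div}(f^2f_y\nabla f_y)$. Nothing is contributed from $y=-\infty$, because $f$ is bounded and its derivatives tend to zero in $L^2(dx)$.
\end{proof}

\begin{lemma}\label{packet}
Let $\bs\eta_1=\re(\varepsilon\bs\phi(\varepsilon x)e^{ik_0x})$, where $\bs\phi$ has spectrum in $|\kappa|\le\delta_0/\varepsilon$ and first component $\phi$. Suppose that $\|\bs\phi\|_1\lesssim1$ and $\|\bs\phi-\phi\bs v_0\|_0\lesssim\varepsilon$. Then
\[
\nu_0\LL_2(\bs\eta_1)=\frac{\varepsilon\|\phi\|_0^2}{2\alpha}+O(\varepsilon^2),\qquad
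\min_{\bs\eta_2}\RR(\bs\eta_1,\bs\eta_2)=\frac38\Lambda\varepsilon^3\int_\R|\phi|^4\dx+O(\varepsilon^4),
\]
where $\bs\eta_2$ ranges over functions whose Fourier transform vanishes on $S$. The minimiser $\bs\eta_2$ is such that \eqref{sizes} holds.
\end{lemma}

\begin{proof}
Let $u=\varepsilon\phi(\varepsilon x)e^{ik_0x}$. Then $\|u\|_0\lesssim\varepsilon^{1/2}$, $\wn u+\wn{\bs\eta_1}\lesssim\varepsilon$ and $\|u_x-ik_0u\|_0\lesssim\varepsilon^{3/2}$. All spectra below lie in a fixed compact set. A multiplier with Lipschitz symbol $m$ acts on $u$ as the constant $m(k_0)$, with an $L^2$ error $O(\varepsilon^{3/2})$. It acts on $|u|^2$ and $u^2$ as $m(0)$ and $m(2k_0)$, with $L^2$ errors $O(\varepsilon^{5/2})$. This gives the formula for $\LL_2$. It also shows that $z=\iota\bs\eta_1$ satisfies
\[
z\approx z_0\re u,\qquad z_x\approx-k_0z_0\im u,\qquad z_{xx}\approx-k_0^2z_0\re u,\qquad\Gamma z\approx d\re u,
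\]
with $L^2$ errors $O(\varepsilon^{3/2})$, and
\[
\Gamma(\sigma z\Gamma z)=\tfrac12\big(\Gamma(0)p\,|u|^2+\Gamma(2k_0)p\,\re u^2\big)+O_{L^2}(\varepsilon^{5/2}).
\]
The integrals of $u^4$ and $u^2|u|^2$ vanish, since their spectra do not contain $0$. Thus $(\re u)^4$, $(\im u)^4$ and $(\re u^2)^2$ integrate to $\frac38$, $\frac38$ and $\frac12$ times $\int|u|^4$. Lemma \ref{L34} and the formula $\KK_4=-\frac18\int(\ul\beta\ul\eta_x^4+\rho\ol\beta\ol\eta_x^4)\dx$ now give
\[
\NN_4(\bs\eta_1)=\tfrac38A_4\int_\R|u|^4\dx+O(\varepsilon^4).
\]

Since $\KK_3=0$, Lemma \ref{L34} also gives $3\NN_3(\bs\eta_1,\bs\eta_1,\bs\eta_2)=\int\bs n\cdot\bs\eta_2\dx$, where
\[
\bs n=\nu_0^2\,\iota^{\mathrm T}\omega\Big[\sigma\big(\tfrac12z_x^2+\tfrac12(\Gamma z)^2+zz_{xx}\big)+\Gamma(\sigma z\Gamma z)\Big]
=\tfrac12\big(\bs b_0|u|^2+\bs b_2\re u^2\big)+O_{L^2}(\varepsilon^{5/2}).
\]
The spectrum of $\bs n$ lies in the compact set $S+S$. This set is disjoint from $S$, and $g^{-1}$ is Lipschitz on it. Hence $\QQ(\bs\eta_2)+\int\bs n\cdot\bs\eta_2\dx$ is minimised by $\hat{\bs\eta}_2=-g^{-1}\hat{\bs n}$, which satisfies $\|\bs\eta_2\|_2\lesssim\varepsilon^{3/2}$. The minimum is
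\[
-\frac12\int_\R g^{-1}\hat{\bs n}\cdot\hat{\bs n}\dk=-\frac18\Big(g(0)^{-1}\bs b_0\cdot\bs b_0+\frac12g(2k_0)^{-1}\bs b_2\cdot\bs b_2\Big)\int_\R|u|^4\dx+O(\varepsilon^4).
\]
The coefficient here is $\frac3{16}A_3$, and $\int|u|^4\dx=\varepsilon^3\int|\phi|^4\dx$.
\end{proof}

\begin{lemma}\label{test}
$\limsup_{\mu\downarrow0}\mu^{-3}(I_\mu-2\nu_0\mu)\le I_\NLS$. In particular, \eqref{upper} holds.
\end{lemma}

\begin{proof}
Fix $\phi$ with compact spectrum and $\|\phi\|_0^2=2\alpha$. Define $\bs\phi$ by $\hat{\bs\phi}(\kappa)=\hat\phi(\kappa)\bs v(k_0+\varepsilon\kappa)$, and let $\bs\eta_\star=\bs\eta_1+\bs\eta_2$ be given by Lemma \ref{packet}. Since
\[
g(k)\bs v(k)\cdot\bs v(k)=(\lambda_-(k)-\nu_0^2)F(k)\bs v(k)\cdot\bs v(k)=\tfrac12A_2(k-k_0)^2+O(|k-k_0|^3),
\]
we have $\QQ(\bs\eta_1)=\frac18A_2\varepsilon^3\|\phi'\|_0^2+O(\varepsilon^4)$. Lemma \ref{scale} with $s=1$ then gives
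\[
\HH(\bs\eta_\star)=\varepsilon^3\EE_\NLS(\phi)+O(\varepsilon^4),\qquad\nu_0\LL(\bs\eta_\star)=\varepsilon+O(\varepsilon^2).
\]
The function $\bs\eta_\star\in H^2$ depends continuously on $\varepsilon$, so we can choose $\varepsilon=\mu+O(\mu^2)$ such that $\nu_0\LL(\bs\eta_\star)=\mu$. By \eqref{JH}, the upper limit is at most $\EE_\NLS(\phi)$. Functions with compact spectrum are dense in $H^1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
We use the following classical fact (\cite{CL}; \cite[Chapter 8]{Caz}). Every minimising sequence for $I_\NLS$ has a subsequence which, after translations, converges in $H^1$ to $e^{i\vartheta}\phi_\NLS$ for some $\vartheta$.

Let $\bs\eta\in C_\mu$, so that Lemma \ref{apriori} applies. For $|k-k_0|\le\delta_0$ and $\bs w=w_1\bs v(k)+\zeta(0,1)$, we have
\begin{equation}\label{gsplit}
g\bs w\cdot\bs w=(\lambda_--\nu_0^2)F\bs w\cdot\bs w+(P-\lambda_-F)\bs w\cdot\bs w\ge(\lambda_--\nu_0^2)F\bs w\cdot\bs w+c|\zeta|^2 .
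\end{equation}
As $\QQ(\bs\eta_1)\lesssim\mu^3$, it follows that $\bs\phi$ satisfies the hypotheses of Lemma \ref{packet} with $\varepsilon=\mu$. By Lemma \ref{scale}, $\HH(\bs\eta)=O(\mu^3)$. Then \eqref{JH} and \eqref{near} give $\nu_0\LL(\bs\eta)=\mu+O(\mu^2)$, so that $\|\phi\|_0^2\to2\alpha$.

Let $\bs\phi^\flat$ be the part of $\bs\phi$ with wavenumbers $|\kappa|\le\mu^{-1/2}$, and let $\phi^\flat$ be its first component. Then $\bs\phi-\bs\phi^\flat\to0$ in $L^2\cap L^4$, and $\|\bs\phi^\flat-\phi^\flat\bs v_0\|_1\lesssim\mu^{1/2}$. We apply \eqref{gsplit} to $\bs\phi^\flat$ and \eqref{g} to the remainder. Together with Lemma \ref{packet}, this gives
\begin{align*}
\mu^{-3}\QQ(\bs\eta_1)&\ge\tfrac18A_2\|(\phi^\flat)'\|_0^2+c\|(\bs\phi-\bs\phi^\flat)'\|_0^2-o(1),\\
\mu^{-3}\RR(\bs\eta_1,\bs\eta_2)&\ge\tfrac38\Lambda\int_\R|\phi^\flat|^4\dx-o(1).
\end{align*}
The left-hand sides sum to at most $I_\NLS+o(1)$, by \eqref{JH} and Lemmas \ref{scale} and \ref{test}. On the other hand, $\EE_\NLS(\phi^\flat)\ge I_\NLS-o(1)$. Hence $\bs\phi-\bs\phi^\flat\to0$ in $H^1$, $\EE_\NLS(\phi^\flat)\to I_\NLS$, and both inequalities are equalities up to $o(1)$. The first assertion follows by applying the classical fact to the normalised functions $\phi^\flat$ along an arbitrary sequence of minimisers with $\mu\to0$.

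Finally, the derivative of $\JJ_\mu(\bs\eta^s)$ vanishes at $s=1$. By Lemma \ref{scale}, this means that
\[
(\nu^2-\nu_0^2)\Big(\frac{2\mu}{\nu_0}+O(\mu^2)\Big)=2\QQ(\bs\eta_1)+4\RR(\bs\eta_1,\bs\eta_2)+O(\mu^4).
\]
After division by $\mu^3$, the right-hand side tends to $\int(\frac14A_2|\phi_\NLS'|^2+\frac32\Lambda\phi_\NLS^4)\dx=4\alpha\nu_\NLS$. This gives the formula for $\nu$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} T.~B. Benjamin and T.~J. Bridges, \emph{Reappraisal of the Kelvin--Helmholtz problem. Part 1. Hamiltonian structure}, J. Fluid Mech. 333 (1997), 301--325.
\bibitem{BW} D.~Breit and E.~Wahl\'en, \emph{A variational approach to solitary gravity-capillary interfacial waves with infinite depth}, arXiv:1607.01308. All references are to the version of July 2016.
\bibitem{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.
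\bibitem{B04} B.~Buffoni, \emph{Existence and conditional energetic stability of capillary-gravity solitary water waves by minimisation}, Arch. Ration. Mech. Anal. 173 (2004), 25--68.
\bibitem{B05} B.~Buffoni, \emph{Conditional energetic stability of gravity solitary waves in the presence of weak surface tension}, Topol. Methods Nonlinear Anal. 25 (2005), 41--68.
\bibitem{BGSW} B.~Buffoni, M.~D. Groves, S.-M. Sun and E.~Wahl\'en, \emph{Existence and conditional energetic stability of three-dimensional fully localised solitary gravity-capillary water waves}, J. Differential Equations 254 (2013), 1006--1096.
\bibitem{BGW} B.~Buffoni, M.~D. Groves and E.~Wahl\'en, \emph{A variational reduction and the existence of a fully localised solitary wave for the three-dimensional water-wave problem with weak surface tension}, Arch. Ration. Mech. Anal. 228 (2018), 773--820.
\bibitem{Caz} T.~Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.
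\bibitem{CL} T.~Cazenave and P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. 85 (1982), 549--561.
\bibitem{CS} W.~Craig and C.~Sulem, \emph{Numerical simulation of gravity waves}, J. Comput. Phys. 108 (1993), 73--83.
\bibitem{G21} M.~D. Groves, \emph{An existence theory for gravity-capillary solitary water waves}, Water Waves 3 (2021), 213--250.
\bibitem{GHW} M.~D. Groves, B.~Hewer and E.~Wahl\'en, \emph{Variational existence theory for hydroelastic solitary waves}, C. R. Math. Acad. Sci. Paris 354 (2016), 1078--1086.
\bibitem{GW10} M.~D. Groves and E.~Wahl\'en, \emph{On the existence and conditional energetic stability of solitary water waves with weak surface tension}, C. R. Math. Acad. Sci. Paris 348 (2010), 397--402.
\bibitem{GW11} M.~D. Groves and E.~Wahl\'en, \emph{On the existence and conditional energetic stability of solitary gravity-capillary surface waves on deep water}, J. Math. Fluid Mech. 13 (2011), 593--627.
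\bibitem{GW15} M.~D. Groves and E.~Wahl\'en, \emph{Existence and conditional energetic stability of solitary gravity-capillary water waves with constant vorticity}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 791--883.
\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.
\bibitem{Ma} J.~U. Marstrander, \emph{Solitary waves for dispersive equations with Coifman--Meyer nonlinearities}, arXiv:2307.03628.
\bibitem{NR} D.~P. Nicholls and F.~Reitich, \emph{A new approach to analyticity of Dirichlet--Neumann operators}, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 1411--1433.
\end{thebibliography}

\end{document}
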